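\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SPoA}{\mathrm{SPoA}}

\title{The Strong Price of Anarchy of Network Creation,\\ to Within One Tenth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{network creation game} of Fabrikant et al.~\cite{FLM03}, $n$ agents buy edges at price $\alpha$ and also pay for their distances to one another. A \emph{strong equilibrium} is an outcome from which no coalition can deviate to the benefit of all its members. The strong price of anarchy of the game has been known to be at most $2$ since 2007, and at least $3/2$ since 2017. We prove that neither bound is tight. We determine the strong price of anarchy for every price $\alpha\ge(2.6+\varepsilon)n$, where it equals $\frac{\alpha+4.2n}{\alpha+2n}+o(1)$. Its worst case over all prices lies asymptotically between $61/40$ and $13/8$. Thus the gap shrinks from $1/2$ to $1/10$.
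\end{abstract}

\section{Introduction}

How much is lost when a network is built by its users rather than by a planner? Fabrikant et al.~\cite{FLM03} introduced the network creation game to make this question precise. The answer depends on how well the users can coordinate. If they act alone, the loss is not bounded by any constant factor, as Alimi et al.~\cite{ABGL26} recently showed. If they can act in groups, it is at most a factor of two~\cite{AFM09}. This paper concerns the true size of the second loss. We first describe the model and what is known about it.

\subsection{The Game and its Strong Equilibria}

The agents are the $n$ vertices of a graph $G$. Each vertex $v$ buys a set $E_v$ of incident edges, and $G$ consists of all the purchased edges. Let $D(v)=\sum_u d(v,u)$, which is infinite if $G$ is disconnected. The \emph{cost} of $v$ is $\alpha|E_v|+D(v)$, and the \emph{social cost} $\SC(G)$ is the sum of all the costs. For $\alpha\ge2$ a star minimizes the social cost~\cite{FLM03}, and so the optimum is
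\[
\OPT=(n-1)(\alpha+2n-2).
\]
A \emph{coalition} is a nonempty set of vertices, called its \emph{members}. It deviates by changing the purchases of its members, while every edge bought by a non-member stays. The deviation is \emph{improving} if it strictly lowers the cost of each member. An outcome with no improving deviation is a \emph{strong equilibrium}~\cite{Aum59}. Every strong equilibrium is a Nash equilibrium, so it is connected and no edge is bought twice. The \emph{strong price of anarchy} $\SPoA(n,\alpha)$ is the maximum of $\SC(G)/\OPT$ over strong equilibria $G$.

\subsection{The Strong Price of Anarchy Problem}

The strong price of anarchy was introduced by Andelman, Feldman and Mansour~\cite{AFM09}, and network creation was one of their two applications. They proved that strong equilibria exist for $\alpha\ge2$ and that $\SPoA(n,\alpha)\le 2$.

Janus and de Keijzer~\cite{JK17} then determined the strong price of anarchy for all $\alpha<2$. They also found strong equilibria at $\alpha=2n$ that are trees but not stars, and whose cost approaches $3/2$ times the optimum. So the worst case lies in $[3/2,2]$. To our knowledge, neither endpoint has been improved since.

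Nash equilibria have received much more attention; see~\cite{DHMZ12,BL18,ABGL26} and the references there. We use one theorem from that literature, due to Dippel and Vetta.

\begin{theorem}[\cite{DV24}]\label{dv}
For $\alpha>2n$, the graph of any Nash equilibrium is a tree.
\end{theorem}

\subsection{Our Contribution}

Our first result improves the upper bound.

\begin{theorem}\label{upper}
Let $n\ge3$. If $2\le\alpha\le2n$ then $\SPoA(n,\alpha)<\frac{13}{8}$. If $\alpha>2n$ then
\[
\SPoA(n,\alpha)\le\frac{\alpha+4.2n}{\alpha+2n}+O(1/n)\le\frac{31}{20}+O(1/n).
\]
\end{theorem}

Our second result improves the lower bound and shows that Theorem~\ref{upper} is sharp when edges are expensive.

\begin{theorem}\label{lower}
Fix $\varepsilon>0$ and let $n\to\infty$. Uniformly in $\alpha$,
\begin{align*}
\SPoA(n,\alpha)&=\frac{\alpha+4.2n}{\alpha+2n}+o(1)&&\text{if }\alpha\ge(2.6+\varepsilon)n,\\
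\SPoA(n,\alpha)&\ge\frac{\alpha+4.1n}{\alpha+2n}-o(1)&&\text{if }\alpha\ge(2+\varepsilon)n.
\end{align*}
\end{theorem}

Letting $\varepsilon\to0$ in the last line gives the interval in our title.

\begin{corollary}
We have $\frac{61}{40}-o(1)\le\sup_{\alpha\ge2}\SPoA(n,\alpha)\le\frac{13}{8}$ for all sufficiently large $n$.
\end{corollary}

So the problem is settled asymptotically for $\alpha\ge(2.6+\varepsilon)n$. We do not determine the exact worst case over all prices.

For $\alpha\le2n$ we let the vertices of highest cost link to a common vertex, in the spirit of~\cite{AFM09}. The additional step is that they also buy edges to the vertices that refuse to join. For $\alpha>2n$ we root the equilibrium tree at a vertex of minimum distance sum, as in~\cite{BL18,DV24}. Coalitions can exchange leaves among themselves, and this confines the deep part of the tree to two paths. Three further deviations show that depth can only occur inside large subtrees. Since the vertices of a large subtree are close to each other, the average distance is at most $21/5+o(1)$.

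\subsection{Overview of Paper}

Section~\ref{sec:prelim} describes the shape of equilibrium trees. Section~\ref{sec:dev} presents our coalitional deviations and the inequalities they imply. Section~\ref{sec:upper} combines these inequalities to prove Theorem~\ref{upper}. Section~\ref{sec:lower} constructs the equilibria for Theorem~\ref{lower}.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ is a tree in strong equilibrium and $n\ge3$. We write $s\lesssim t$ when $s\le t+C$ for an absolute \emph{additive} constant $C$.

\subsection{The Rooted Tree}

Root $G$ at a vertex $r$ that minimizes $D$. Let $T(v)$ be the subtree rooted at $v$, and call $w(v)=|T(v)|$ the \emph{weight} of $v$. In any rooted tree,
\begin{equation}\label{step}
D(v)=D(\text{parent of }v)+n-2w(v).
\end{equation}
Hence $w(v)\le n/2$ for all $v\ne r$. The next lemma needs only unilateral swaps. Facts of this kind appear in Bil\`o and Lenzner~\cite{BL18}.

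\begin{lemma}\label{halve}
Every edge not incident to $r$ is bought by the parent. If the edge from $v$ to its parent is bought by the parent, then each child of $v$ has weight at most $w(v)/2$.
\end{lemma}

\begin{proof}
Suppose $v$ buys the edge to its parent $u\ne r$. Swapping it for an edge to the parent of $u$ brings $n-w(u)\ge n/2$ vertices one step closer. Only $w(u)-w(v)<n/2$ vertices move one step away, a contradiction.

For the second claim, the parent of $v$ could swap its edge to $v$ for an edge to a child $v'$ of $v$. This gains $w(v')$ and loses $w(v)-w(v')$.
\end{proof}

\subsection{Relays}

A child of $r$ is \emph{tied} if $r$ buys the edge to it, and \emph{free} otherwise. A \emph{relay} is a non-leaf vertex $v\neq r$ whose parent buys the edge to $v$. A relay is \emph{last} if all its children are leaves. By Lemma~\ref{halve}, every non-leaf vertex of depth at least two is a relay, and the subtree of any relay contains a last relay.

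\begin{lemma}\label{two}
There are at most two last relays.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be last relays. Let $u_i$ be the parent of $v_i$ and let $\ell_i$ be a child of $v_i$. For each $i$, let $v_i$ buy $v_iu_i$ in place of $v_i\ell_i$, and let $u_i$ buy $u_i\ell_i$ in place of $u_iv_i$. The only effect is that each $\ell_i$ moves up one level. Each $u_i$ gains $3$ and each $v_i$ gains $2-1$, so the deviation is improving.
\end{proof}

Let $U$ be the set of non-leaf vertices of depth at least two, and let $k$ be the number of tied leaves. Put
\[
e=\sum_{v\in U}w(v),\qquad \eta=e-k.
\]
Let $p(v)$ be the total weight of the non-leaf children of $v$. For a non-leaf child $h$ of $r$, define:
\begin{itemize}
\item $X(h)$, the total weight of the relays of depth at least three in $T(h)$;
\item $L(h)$, the total weight of the free children of $r$ other than $h$;
\item $K(h)=n-w(h)-L(h)$, which counts $r$ and the subtrees of its tied children other than $h$.
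\end{itemize}
Note that $p(v)\le X(h)$ for every $v\in U\cap T(h)$.

Suppose $U\neq\emptyset$. Let $a$ be a child of $r$ maximizing $p(a)$. By Lemma~\ref{two}, at most one other child of $r$ has a relay in its subtree. If there is one, call it $b$. Write
\[
A=w(a),\quad P=p(a),\quad X=X(a),\qquad B=w(b),\quad P'=p(b),\quad X'=X(b),
\]
where the last three are zero if $b$ does not exist. Then
\[
e=P+X+P'+X'.
\]
If $b$ exists, the relays in each of $T(a)$ and $T(b)$ form a path. The weights at least halve along these paths, by Lemma~\ref{halve}. In particular, $X'\le P'$ and $2p(v)\le w(v)$ for every relay $v$.

\section{Coalitional Deviations}\label{sec:dev}

\subsection{A Deviation for Arbitrary Graphs}

Our first deviation makes no assumption on the shape of the equilibrium.

\begin{lemma}\label{adopt}
If $\alpha\ge2$ and $n\ge3$, every strong equilibrium $G$ satisfies
\[
\SC(G)\le 2\alpha(n-1)+\tfrac12(5n^2-13n+10).
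\]
\end{lemma}

\begin{proof}
Order the vertices $v_1,\dots,v_n$ so that their costs satisfy $c_1\le\dots\le c_n$. For $1\le i<n$, consider the coalition $\{v_{i+1},\dots,v_n\}$. Each member sells all its edges and buys an edge to $v_1$. In addition, each of $v_2,\dots,v_i$ is \emph{adopted} by some member, which buys an edge to it.

A member is now within distance two of the other members and within distance three of everyone. So a member that adopts $j$ vertices has cost at most
\[
\theta_i+j(\alpha-2),\qquad\text{where }\theta_i=\alpha+2n+i-4 .
\]
The case $i=1$ gives $c_1\le c_2\le\theta_1$. Let $q\ge2$ be the largest index such that $c_i\le\theta_{i-1}$ for all $2\le i\le q$.

Suppose $q<n$. Then $c_i>\theta_q$ for all $i>q$. So $\alpha>2$, since otherwise the deviation with index $q$ is improving. For $i>q$, let $j_i\ge0$ be the largest integer with $c_i>\theta_q+j_i(\alpha-2)$. These vertices cannot afford $q-1$ adoptions between them, so $\sum_{i>q}j_i\le q-2$. Therefore
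\[
\sum_{i>q}c_i\le\sum_{i>q}\big(\theta_q+(j_i+1)(\alpha-2)\big)\le\sum_{i>q}\theta_{i-1}+(n-2)(\alpha-2).
\]
Whether or not $q<n$, we obtain $\SC(G)\le\theta_1+\sum_{i=1}^{n-1}\theta_i+(n-2)(\alpha-2)$. This equals the stated bound.
\end{proof}

\subsection{Three Deviations for Trees}

We return to the setting of Section~\ref{sec:prelim}, with $U\ne\emptyset$. Let $W\subseteq U$ contain all non-leaf descendants of its vertices. To \emph{lift} $W$ is to give each vertex of $W$ a new parent, with its leaf children moving along with it. We may also give new parents to some free vertices, which keep their subtrees. Call the resulting tree $G^*$. The \emph{gain} of $v$ is $D_G(v)-D_{G^*}(v)$.

Consider the coalition consisting of $W$, the old parents of the vertices of $W$, and the free vertices that move. It can build $G^*$ almost exactly, with no change in the number of edges anyone buys. The moving free vertices swap one edge each. Each $v\in W$ buys the edge to its new parent, and its old parent sells the edge to $v$. Now only the last relays in $W$ have an edge too many. Each of them hands one leaf to a member that has an edge too few.

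By Lemma~\ref{two}, at most two leaves are handed over. In all our deviations they move by distance at most four. Therefore
\begin{equation}\label{principle}
\text{some member of the coalition has gain at most }8.
\end{equation}
All gains below are computed from~\eqref{step}. In $G^*$, a vertex $v\in W$ that receives no new children has weight $w(v)-p(v)$.

\begin{lemma}\label{flatten}
We have $e\le 2P+8$.
\end{lemma}

\begin{proof}
Lift $U$, making $r$ the parent of all its vertices. Then $D(r)$ falls by $e$. A member $v$ had $D(v)\ge D(r)+n-2w(v)$ and is now a child of $r$ of weight $w(v)-p(v)$. So its gain is at least $e-2p(v)\ge e-2P$. Apply~\eqref{principle}.
\end{proof}

The second deviation moves the centre of the tree. Call a non-leaf child $h$ of $r$ \emph{blocked} if $K(h)<w(h)+X(h)-8$.

\begin{lemma}\label{move}
Every non-leaf child $h$ of $r$ satisfies $K(h)\ge w(h)$. If $h$ is blocked, then some $v\in U\cap T(h)$ satisfies
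\[
L(h)+X(h)\le2p(v)+8,\qquad\text{and hence}\qquad L(h)\lesssim p(v).
\]
\end{lemma}

\begin{proof}
If $L(h)=0$ then $K(h)=n-w(h)\ge w(h)$. Otherwise, let all the other free vertices swap their edge to $r$ for an edge to $h$. Each gains exactly $w(h)-K(h)$, which proves the first claim.

If $h$ is blocked then $X(h)>0$. Move the other free vertices to $h$ as before, and also lift the relays of depth at least three in $T(h)$ to $h$. Then $D(h)$ falls by $L(h)+X(h)$. Each moving free vertex gains $w(h)-K(h)+X(h)>8$. Every other member $v$ lies in $U\cap T(h)$ and gains at least $L(h)+X(h)-2p(v)$. Apply~\eqref{principle}.
\end{proof}

The third deviation compensates $a$ for giving up its relay child. When $b$ exists, let $a_i$ be the relay of depth $i\ge2$ in $T(a)$. Put
\[
Q=w(a_3),\qquad R=w(a_4),\qquad Y=2P'+X',
\]
where a missing vertex has weight zero. Halving gives
\begin{equation}\label{geo}
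2R\le Q\le P/2,\qquad Q+R\le X\le Q+2R\le 2Q .
\end{equation}

\begin{lemma}\label{deal}
Suppose $a$ is free, $b$ exists and is tied, and $\eta>B+100$. Then $P-B>45$, and
\begin{enumerate}
\item[(i)] $X+R+Y\lesssim P$;
\item[(ii)] if $n-2A>8$, then $X+Q+Y\lesssim P+\max\{0,\,2R-(n-2P)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $K(b)=k+1$, so $k\ge B-1$ by Lemma~\ref{move}. Lemma~\ref{flatten} gives $\eta\le2P-B+9$, and thus $P-B>45$.

Fix $j\in\{3,4\}$ and lift $U$ as follows. The relays $a_i$ with $i<j$ become children of $r$. All other vertices of $U$, including those in $T(b)$, become children of $a$. This places $s=w(a_j)+P'$ vertices under $a$, and $D(r)$ falls by $e-s$. The gain of $a$ is
\[
t=e+s-2P=X+w(a_j)+Y-P .
\]
We bound the other gains.
\begin{itemize}
\item If $b$ is a member, it gains $e-s-2P'\ge P-2P'\ge P-B>8$.
\item A relay $v$ lifted to $r$ gains at least $e-s-2p(v)+(n-2A)$. For $j=4$ this is at least $P+Q-2p(v)\ge P/2>8$. For $j=3$ it is at least $n-2A$.
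\item A relay $v$ lifted to $a$ gains
\[
t-2p(v)-(n-2A)+\sum_u\big(n-2w(u)\big),
\]
where $u$ runs over the proper ancestors of $v$ other than $r$. For $v\in T(b)$ this is at least
\[
t-P'+2A-2B\ge e-2B\ge\eta-B-1>8.
\]
For $v=a_i$ with $i\ge4$ it is at least $t-2p(v)+n-2Q\ge t$. For $v=a_3$ it equals $t-2R+(n-2P)$.
\end{itemize}
Now~\eqref{principle} gives (i) when $j=4$ and (ii) when $j=3$.
\end{proof}

\section{The Strong Price of Anarchy is at most $13/8$}\label{sec:upper}

We now combine these inequalities to bound the average distance in a tree.

\begin{lemma}\label{avg}
If a tree is a strong equilibrium, then $\sum_vD(v)\le\frac{21}{5}n^2+O(n)$.
\end{lemma}

\begin{proof}
We have $D(r)=\sum_{v\ne r}w(v)$. The leaves contribute at most $n$ to this sum, the non-leaf children of $r$ at most $n-k$, and $U$ exactly $e$. So $D(r)\le2n+\eta$, and
\[
\sum_vD(v)=2\sum_{v\ne r}w(v)\big(n-w(v)\big)\le4n^2+2\Big(n\eta-\sum_{v\ne r}w(v)^2\Big).
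\]
We must show that the last bracket is at most $n^2/10+O(n)$. Since $\gamma nw\le w^2+\gamma^2n^2/4$, it suffices to find coefficients $\gamma_v$, for $v\ne r$, that pass one of two tests:
\begin{align}
\eta&\lesssim\textstyle\sum_v\gamma_vw(v)&&\text{with }\textstyle\sum_v\gamma_v^2\le0.4,\tag{T1}\\
\eta+0.3n&\lesssim\textstyle\sum_v\gamma_vw(v)&&\text{with }\textstyle\sum_v\gamma_v^2\le1.6.\tag{T2}
\end{align}
If $U=\emptyset$ then $\eta\le0$, so assume otherwise. Put $L=L(a)$. When $b$ exists, the nonzero numbers among $A,P,Q,B,P'$ are the weights of distinct vertices. By Lemma~\ref{flatten},
\begin{equation}\label{rest}
X+P'+X'\lesssim P .
\end{equation}

\medskip\noindent\textbf{Case 1: $b$ is free or does not exist.} Here $K(a)=k+1$, so $k\gtrsim A$.

Suppose $a$ is not blocked. Then $k\gtrsim P+X$, so $\eta\lesssim P'+X'$. This is zero if $b$ does not exist. Otherwise $\eta\lesssim P$ and $\eta\lesssim2P'$, and so
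\[
\eta\lesssim0.8P+0.4P'\le 0.4A+0.4P+0.2B+0.2P'.
\]
This passes (T1).

Suppose $a$ is blocked, and take $v$ from Lemma~\ref{move}. Let $u$ be the vertex of depth two on the path from $r$ to $v$. We claim that $X+P'+X'\lesssim w(u)$. If $u$ is the only relay child of $a$, this is~\eqref{rest}. Otherwise the two last relays lie below different children of $a$. Then $P'=X'=0$ and $X\lesssim2p(v)\le w(v)\le w(u)$, as claimed.

Using $n=A+k+L+1$ and $L\lesssim p(v)$, we get
\[
\eta+0.3n\lesssim P+w(u)+0.3A-0.7k+0.3p(v)\lesssim0.8A+0.8w(u)+0.3p(v).
\]
As $p(v)$ is the sum of at most two weights, this passes (T2).

\medskip\noindent\textbf{Case 2: $a$ and $b$ are both tied.} Here $A\ge2P$. Lemma~\ref{move} gives $k+B\gtrsim A$.

Suppose neither is blocked. Then $k+B\gtrsim A+X$ and $k+A\gtrsim B+X'$, so $2k\gtrsim X+X'$. Hence $5k\gtrsim1.5(X+X')+2(A-B)$. By~\eqref{rest},
\[
5\eta\lesssim5P+5P'+3.5(X+X')-2A+2B\lesssim9P+P'-2A+2B\le2A+P+2B+P'.
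\]
This passes (T1).

If one of them is blocked, then $L=L(b)\lesssim P/2$. Use $n=A+B+k+L+1$, $\eta\lesssim2P-k$ and $2P\le A\lesssim B+k$ to obtain
\[
\eta+0.3n\lesssim2.15P+0.3A+0.3B-0.7k\lesssim0.75A+0.75B+0.35P .
\]
This passes (T2).

\medskip\noindent\textbf{Case 3: $a$ is free and $b$ is tied.} Here $k\gtrsim B$ and $k+B\gtrsim A$, so $\eta\lesssim2P-B$. If $\eta\le B+100$, then also $\eta\lesssim P$. Thus $\eta\lesssim(A+P+B)/3$, which passes (T1). So we may assume that Lemma~\ref{deal} applies.

Suppose $a$ is not blocked, so that $k+B\gtrsim A+X$. Then $n-2P\ge n-2A\gtrsim X\ge2R$, and Lemma~\ref{deal}(ii) gives
\[
X+Q+Y\lesssim P.
\]
(If $n-2A\le8$, then $X$ and $Q$ are bounded, and part (i) gives the same inequality.) By~\eqref{geo}, $X\lesssim\frac23(P-Y)$.

Nor is $b$ blocked. Indeed, $L(b)\ge P>B+45$, whereas $2p(v)\le B$ for each relay $v\in T(b)$. So $k\gtrsim B+X'$. Adding the two lower bounds on $k$ gives $2k\gtrsim P+X+X'$. Since $Y\le3P'$ and $2P'\le B$,
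\[
\eta\lesssim\frac{P+X+Y}{2}\lesssim\frac{5P+3P'}{6}\le\frac{5}{12}A+\frac5{12}P+\frac15B+\frac1{10}P' .
\]
The squared coefficients sum to $143/360$, so this passes (T1).

Finally, suppose $a$ is blocked, so that $L+X\lesssim2Q$. We claim that
\begin{equation}\label{heavy}
X+0.7Y+0.3L\lesssim0.7P+0.4Q .
\end{equation}
If $L\le8$, add $0.7$ times Lemma~\ref{deal}(i) to $0.3$ times $X\le Q+2R$. If $L>8$, then $n-2A\ge L>8$, so part (ii) gives $X+Q+Y\lesssim P+2R$. Adding part (i) twice yields $3X+Q+3Y\lesssim3P$. Multiply this by $7/30$ and add $0.3(L+X)\lesssim0.6Q$. This proves~\eqref{heavy}.

Now $P'+X'\le0.7Y$ and $0.7k\gtrsim0.4(A-B)+0.3B$. With $n=A+B+k+L+1$, we conclude that
\[
\eta+0.3n\lesssim1.7P+0.4Q-0.1A+0.4B\le0.8A+0.8P+0.4Q+0.4B .
\]
This passes (T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $2\le\alpha\le2n$, Lemma~\ref{adopt} gives
\[
8\,\SC(G)-13\,\OPT\le3\alpha(n-1)-6n^2+14\le14-6n<0 .
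\]
For $\alpha>2n$, the equilibrium is a tree by Theorem~\ref{dv}. So $\SC(G)\le\alpha(n-1)+4.2n^2+O(n)$ by Lemma~\ref{avg}.
\end{proof}

\section{The Strong Price of Anarchy Exceeds $3/2$}\label{sec:lower}

\subsection{The Construction}

Like the equilibria of Janus and de Keijzer~\cite{JK17}, ours have many small stars attached to a root. We add two large branches of depth three. Let $x=1/10$, and consider two settings:
\[
\text{(I)}\quad y=\tfrac1{10},\ \ \alpha\ge(2.6+\varepsilon)n;\qquad\qquad
\text{(II)}\quad y=\tfrac1{20},\ \ \alpha\ge(2+\varepsilon)n .
\]
Take $\varepsilon$ small, then $\delta>0$ small compared with $\varepsilon$, then $n$ large. Put $M=\lceil n^{1/3}\rceil$.

The tree $G$ has five \emph{core} vertices $r,a,a',b,b'$, and $M$ \emph{satellites}. These are the \emph{owners}, and all other vertices are leaves. The vertex $r$ buys $ra$ and $rb$, the vertex $a$ buys $aa'$, and the vertex $b$ buys $bb'$. Each satellite buys an edge to $r$. Each owner $v$ also buys edges to $\kappa_vn$ leaves, and we call $\kappa_v$ its \emph{mass}. Up to rounding,
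\[
\kappa_r=2\delta,\qquad\kappa_a=\kappa_b=x+2\delta,\qquad\kappa_{a'}=y+\delta,\qquad\kappa_{b'}=y .
\]
The satellites share the remaining mass $\lambda=1-2x-2y-7\delta$ equally. From now on we omit $o(1)$ terms in statements about masses.

Let $f(v)=\sum_u\kappa_ud(v,u)$, summed over the owners. An owner $v$ has $D(v)=(1+f(v)+o(1))n$, and its leaves have distance sum $(2+f(v)+o(1))n$. For a satellite $m$,
\begin{gather*}
f(r)=1+2y-\delta,\qquad f(m)=f(r)+1,\qquad f(a'),\,f(b')=3-2x-2y+O(\delta),\\
f(a)=2-2\kappa_a-3\delta,\qquad f(b)=2-2\kappa_b-\delta .
\end{gather*}
Summing $2w(n-w)$ over the edges gives
\begin{equation}\label{value}
\textstyle\sum_vD(v)=\big(4+4y-4(x+y)^2-4y^2+O(\delta)\big)n^2 .
\end{equation}
The main term is $4.2n^2$ in (I) and $4.1n^2$ in (II).

\subsection{Stability of the Construction}

Suppose some coalition has an improving deviation, and let $G'$ be the resulting connected graph. A member is a \emph{payer} if it buys more edges than before, and a \emph{saver} if it buys fewer. Every distance sum in $G$ is below $4.8n$, so a payer buys exactly one extra edge. The words owner and leaf always refer to roles in $G$.

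\begin{lemma}\label{payers}
There are no payers in (I). In (II) there are $O(1)$ payers, each of which is a leaf adjacent in $G'$ to $\Omega(M)$ satellites.
\end{lemma}

\begin{proof}
Let $Z$ be the set of paying leaves, and let $\zeta=|Z|/n$. Every other leaf buys nothing, and so needs an edge of its own. Hence at most $2|Z|+2M+9$ edges of $G'$ have both ends among $Z$ and the owners.

Let $\Gamma(z)$ be the set of vertices within distance two of $z\in Z$ in $G'$. A non-paying leaf in $\Gamma(z)$ is bought by $z$ or by a neighbour of $z$. So
\begin{equation}\label{ball}
|\Gamma(z)|\le|Z|+\deg z+O(M)+n\cdot(\text{mass of the owners adjacent to }z).
\end{equation}
The new distance sum of $z$ is at least $3n-|\Gamma(z)|-\deg z-2$. If $v$ was the parent of $z$ in $G$, then paying is profitable only if
\[
(|\Gamma(z)|+\deg z)/n\ge1+\alpha/n-f(v).
\]
In (I) the right side exceeds $1+\varepsilon/2$. In (II) it is at least $0.3+\varepsilon-O(\delta)$ for leaves of $a'$ and $b'$, at least $0.9+\varepsilon-O(\delta)$ for leaves of satellites, and more than $1.1$ for the other leaves.

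Suppose $|Z|\ge M$. All but $o(|Z|)$ vertices of $Z$ have degree at most $\sqrt M$. Call these \emph{ordinary}. Their satellite neighbours have mass $o(1)$. In (I) an ordinary payer cannot exist, so consider (II). There the core has mass $0.3+O(\delta)$, and so $\zeta\ge\varepsilon/2$ by~\eqref{ball}.

By our edge count, some ordinary payer has at most two core neighbours. Thus $\zeta\ge0.1+\varepsilon/2$. This exceeds the mass of $a'$ and $b'$, so some ordinary payer was a leaf of a satellite. That forces $\zeta\ge0.6$.

Consequently, at least $(0.5-O(\delta))n$ ordinary payers were leaves of satellites. The core buys only $(0.3+O(\delta))n$ edges, so one of these payers receives none of them. It has at most one core neighbour, which forces $\zeta\ge0.8+\varepsilon/2$. But the satellites, $a'$ and $b'$ have total mass at most $0.8$, a contradiction.

So $|Z|<M$, and every vertex gains at most $O(M)$ in degree. An owner has distance sum at most $(3.7+O(\delta))n$ in $G$ and at least $(1.9-O(\delta))n$ in $G'$, so no owner pays. In (I) no leaf pays either. In (II), by~\eqref{ball}, each payer is adjacent to satellites of mass at least $\varepsilon/2$. The edge count then gives $|Z|=O(1)$.
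\end{proof}

The number of savers plus the number of independent cycles of $G'$ is at most the number of payers, and so is $O(1)$. Counting edges again, all but $O(M)$ edges of $G'$ end in a non-paying leaf of degree one. So each owner $v$ still has $(1-o(1))\kappa_vn$ such leaves.

Define $f'$ as we defined $f$, with the same masses but with the distances $d'$ of $G'$. An owner $v$ that is a member and not a saver must then satisfy $f'(v)\le f(v)$. Let $N(v)$ be the mass adjacent to $v$ in $G'$, and let $F(v)$ be the mass at distance at least three. Then
\[
f'(v)\ge2-2\kappa_v-N(v)+F(v).
\]
Therefore, provided they are not savers,
\begin{equation}\label{heads}
a\text{ is a member}\Rightarrow N(a)-F(a)\ge3\delta,\qquad b\text{ is a member}\Rightarrow N(b)-F(b)\ge\delta .
\end{equation}
Put $\kappa_v=0$ for leaves, and define the \emph{excess} of $v$ to be
\[
\mathrm{ex}(v)=\sum_{u\ne v}\kappa_u\big(d'(v,u)-1\big)=f'(v)-1+\kappa_v .
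\]
If $r$ is a member and not a saver, then $\mathrm{ex}(r)\le2y+\delta$. Call a vertex other than $r$ a \emph{hub} if it is adjacent in $G'$ to at least $M^{2/3}$ satellites. Every payer is a hub.

\begin{lemma}\label{nohub}
There are no hubs. Hence $G'$ is a tree, and every vertex buys as many edges as before.
\end{lemma}

\begin{proof}
Let $h$ be a hub. All but $O(1)$ edges at $h$ are bridges. So some satellite $m$ that is not a saver is joined to $h$ by a bridge whose far side has mass $o(1)$ and avoids $r$. It has sold its edge to $r$, so it is a member. Then $f'(h)+1=f'(m)\le f(r)+1$, that is,
\begin{equation}\label{hub}
\mathrm{ex}(h)\le2y-\delta+\kappa_h .
\end{equation}
Thus $h$ is adjacent to satellites of mass at least $\lambda-2y-x-O(\delta)$. If $r$ were a member and not a saver, it would be adjacent to satellites of mass at least $\lambda-2y-O(\delta)$. Two vertices have $O(1)$ common neighbours, and $\lambda>4y+x$ with constant slack. So $r$ is a saver or a non-member. In (II), the same count shows that $h$ is the only hub.

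\emph{Suppose there is no payer.} Then $G'$ is a tree containing $ra$ and $rb$. Choose $g\in\{a,b\}$ whose path to $h$ passes through $r$, and let $g'$ be the corresponding vertex of $\{a',b'\}$. The neighbours of $g$ other than $r$ are at distance at least three from $h$. So $N(g)\le0.15+O(\delta)$ by~\eqref{hub}. The satellites adjacent to $h$ give $F(g)\ge0.3-O(\delta)$.

By~\eqref{heads}, $g$ is not a member, and so the edge $gg'$ survives. Then $\mathrm{ex}(h)\ge\kappa_g+2\kappa_{g'}\ge\kappa_h+2y$, contradicting~\eqref{hub}.

\emph{Suppose there is a payer.} Then we are in (II), where $x=2y$. The only payer is $h$, and $\kappa_h=0$. By~\eqref{hub}, $h$ is adjacent to $a$, to $b$, and to at least one of $a',b'$.

If $r$ is a saver then $G'$ is a tree. If $r$ is a non-member then $harb$ is a cycle. Either way, $G'$ has no cycle other than possibly $harb$, and neither $a$ nor $b$ is a saver. In particular, $a$ and $b$ are not adjacent.

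Now $a$ has a neighbour $v\in\{a',b'\}$. This is clear if $a$ is a non-member, and otherwise it follows from~\eqref{heads}, since $\kappa_r=2\delta$ and $a$ is not a hub. To avoid a further cycle, $v$ is not adjacent to $h$, so the other of $a',b'$ is. For the same reason $b$ is adjacent to neither of $a',b'$, and $d'(b,v)=3$. So $b$ is a member with $N(b)\le2\delta$ and $F(b)\ge y$. This contradicts~\eqref{heads}.
\end{proof}

\begin{lemma}\label{same}
Every edge of $G$ between two owners is an edge of $G'$.
\end{lemma}

\begin{proof}
Root $G'$ at $r$. Let $m$ be a deepest satellite, and suppose it is not adjacent to $r$. Then $m$ is a member. Its parent is not a hub, so $F(m)\ge\lambda$.

If $r$ is a non-member, then $m$ is adjacent to at most one of $a,b$. If $r$ is a member, then the children of $m$ have mass at most $\mathrm{ex}(r)/2\le y+\delta$. In both cases $N(m)\le x+2y+O(\delta)$. Hence
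\[
f'(m)\ge3-3x-4y-O(\delta)>2+2y>f(m),
\]
a contradiction. So all satellites are adjacent to $r$.

Next, suppose some $g\in\{a,b\}$ is not adjacent to $r$. Then $r$ is a member, so $\mathrm{ex}(r)\le2y+\delta$. Also $F(g)\ge\lambda>N(g)$, so $g$ is a non-member and $gg'$ survives.

The vertex $g$ contributes at least $x+2\delta$ to $\mathrm{ex}(r)$, which leaves at most $y-\delta$. So the other three vertices among $a,a',b,b'$ are all adjacent to $r$. But then the other of $a,b$ is a member with $N\le2\delta$ and $F\ge x$, contradicting~\eqref{heads}. Thus $ra$ and $rb$ survive.

As in Lemma~\ref{nohub}, $a$ has a child in $\{a',b'\}$. This gives $F(b)\ge y$. So $b$ also has a child in $\{a',b'\}$, by~\eqref{heads} if it is a member and trivially otherwise. If the child of $a$ were $b'$, then $a$ would be a member with
\[
N(a)-F(a)\le2\delta+y-(y+\delta)<3\delta.
\]
So $aa'$ and $bb'$ survive.
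\end{proof}

It remains to rule out small gains, and here we count exactly.

\begin{proof}[Proof of Theorem~\ref{lower}]
By Lemmas~\ref{nohub} and~\ref{same}, $G'$ has the same tree on the owners as $G$, and every leaf still has degree one. Say that an edge between owners is \emph{flipped} if its buyer has changed. Both ends of a flipped edge are members.

Each owner buys as many edges as before. So, as far as the owners' costs are concerned, a flip moves one leaf from the new buyer to the old buyer, and nothing else changes. Let $i$ be the number of flips among $ra,aa'$. Let $j$ be the number among $rb,bb'$, and let $l$ be the number among the satellite edges.

Suppose $i\ge1$, and take the lower end of the lowest flipped edge among $ra,aa'$. Its distance sum changes by $i-j+l$, so $j>i$. Symmetrically, $j\ge1$ implies $i>j$. Hence $i=j=0$. If $l\ge1$, then $r$ is a member whose distance sum rises by $l$. So there are no flips and no owner's cost changes. Thus no owner is a member. The leaves still buy nothing, so nobody has changed strategy, a contradiction.

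Therefore $G$ is a strong equilibrium in both settings. Letting $\delta\to0$ in~\eqref{value} gives the two lower bounds. The matching upper bound in setting (I) is Theorem~\ref{upper}.
\end{proof}

\section{Conclusion}

The worst strong equilibria for $\alpha\ge(2.6+\varepsilon)n$ are trees of average distance $21/5+o(1)$, and the strong price of anarchy in this range is now known. Over all prices it lies asymptotically between $1.525$ and $1.625$.

The remaining tenth arises in two places. For $\alpha$ just above $2n$ our bounds are $1.525$ and $1.55$. There a leaf can afford an extra edge by becoming the centre of the network, and Lemma~\ref{avg} does not exploit this. For $\alpha\le2n$ we use only Lemma~\ref{adopt}, which ignores the structure of the graph. Combining that lemma with the tree deviations of Section~\ref{sec:dev} seems the most promising way to lower $13/8$.

\begin{thebibliography}{9}

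\bibitem{ABGL26}
M.~Alimi, D.~Bil\`o, H.~Gawendowicz and P.~Lenzner.
The price of anarchy of the sum network creation game is not constant.
arXiv:2612.27395, 2026.

\bibitem{AFM09}
N.~Andelman, M.~Feldman and Y.~Mansour.
Strong price of anarchy.
\emph{Games and Economic Behavior}, 65(2):289--317, 2009. Conference version in SODA 2007.

\bibitem{Aum59}
R.~J. Aumann.
Acceptable points in general cooperative $n$-person games.
In \emph{Contributions to the Theory of Games IV}, Princeton University Press, 1959.

\bibitem{BL18}
D.~Bil\`o and P.~Lenzner.
On the tree conjecture for the network creation game.
In \emph{STACS}, 2018. arXiv:1710.01782.

\bibitem{DHMZ12}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini and M.~Zadimoghaddam.
The price of anarchy in network creation games.
\emph{ACM Transactions on Algorithms}, 8(2), 2012.

\bibitem{DV24}
J.~Dippel and A.~Vetta.
One $n$ remains to settle the tree conjecture.
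In \emph{STACS}, 2024. arXiv:2310.08663.

\bibitem{FLM03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou and S.~Shenker.
On a network creation game.
In \emph{PODC}, pages 347--351, 2003.

\bibitem{JK17}
T.~Janus and B.~de Keijzer.
On strong equilibria and improvement dynamics in network creation games.
In \emph{WINE}, 2017. arXiv:1711.03466.

\end{thebibliography}
\end{document}
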